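\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ut}{e^{it\Delta}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lax}{\lessapprox}

\title[Almost sure scattering at the optimal regularity]{Almost Sure Scattering of the Energy-Critical NLS in $d>6$ at the Optimal Regularity}
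\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the defocusing energy-critical nonlinear Schr\"odinger equation in dimensions $d>6$ is almost surely globally well-posed, with scattering, for the randomisation of any $f\in L^2(\R^d)$. We use Spitz's randomisation in physical space, frequency and angle, for which Marsden obtained this conclusion in $H^s$ above a threshold $s_d>\frac23$. The solution differs from the linear evolution by a function in $H^1$, and we show that this can fail in $H^s$ for every $s<0$. The energy bound rests on the observation that, locally in space, the nonlinear part of the solution has much less metric entropy than the random data, so that the two can be decoupled.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}(i\dd_t+\Delta)u=|u|^{\frac4{d-2}}u\\ u(0)=f\end{cases}
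\end{equation}
on $\R\times\R^d$ with $d>6$. The equation is defocusing, and its scaling $u\mapsto\la^{\frac{d-2}2}u(\la^2t,\la x)$ preserves the conserved energy
\[
E(u)=\int_{\R^d}\tfrac12|\na u|^2+\tfrac{d-2}{2d}|u|^{\frac{2d}{d-2}}\,dx .
\]
Solutions with data in $\dot H^1$ are global and scatter by a theorem of Visan \cite{Vis}, whereas the problem is ill-posed in $H^s$ for $s<1$ \cite{CCT}. We ask how far below $s=1$ one can go when the data are randomised.

Almost sure scattering below the energy space goes back to Dodson-L\"uhrmann-Mendelson \cite{DLM1} for the wave equation. For the energy-critical NLS on $\R^4$ and the Wiener randomisation \cite{BOP,LM} of radial data, it was proved for $s>\frac56$ by Killip-Murphy-Visan \cite{KMV} and for $s>\frac12$ in \cite{DLM2}. Spitz \cite{Sp} reached $s>\frac57$ without symmetry, by adding randomisations in the angular variable \cite{BK} and in physical space \cite{Mur}. The work closest to ours is that of Marsden \cite{Mar}, who used the same randomisation in dimensions $d>6$ and proved almost sure scattering for
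\begin{equation}\label{sd}
s>s_d:=\max\Big\{\frac{4d-1}{3(2d-1)},\frac{d^2+6d-4}{(2d-1)(d+2)}\Big\}>\frac23 .
\end{equation}
To our knowledge this is the best previous result in these dimensions. In another direction, Shen-Soffer-Wu \cite{SSW} treat every $s\in\R$ for $d=3,4$. They change the randomisation according to $s$, shrinking the frequency cubes until the linear evolution gains as many derivatives as the energy estimate requires. See also \cite{OOP} for global existence when $d=5,6$, and \cite{FYY} for the Hartree equation in high dimensions.

Here we keep the randomisation of \cite{Sp,Mar} and find the exact range of $s$.

\subsection{Main Result}
The randomisation $f^\omega=\sum_\nu X_\nu(\omega)f_\nu$ is recalled in Section \ref{randomisation}.

\begin{theorem}\label{main}
Let $d>6$ and $f\in L^2(\R^d)$. For almost every $\omega$, equation \eqref{NLS} with data $f^\omega$ has a unique global solution
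\[
u\in\Ut f^\omega+C(\R;H^1(\R^d)).
\]
This solution scatters: there are $v_\pm\in H^1(\R^d)$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-\Ut(f^\omega+v_\pm)\|_{H^1}=0 .
\]
\end{theorem}

The space $L^2$ cannot be replaced by any larger space in the Sobolev scale, even locally in time.

\begin{theorem}\label{sharp}
Let $d>6$ and suppose that $\inf_\nu\E X_\nu^2>0$. There is a compactly supported $f\in\bigcap_{s<0}H^s(\R^d)$ such that, almost surely, there is no $t_0>0$ for which \eqref{NLS} with data $f^\omega$ has a solution in $\Ut f^\omega+L^\infty([0,t_0];H^1)$.
\end{theorem}

\begin{remark}
Solutions are understood in the Duhamel sense. Uniqueness in Theorem \ref{main} holds on every interval containing $0$ and needs no auxiliary spacetime norm. If $f\in H^s$ with $0<s<1$, then $f^\omega\in H^s$ almost surely \cite[Section 1.2]{Mar}, so the scattering states $f^\omega+v_\pm$ lie in $H^s$. Thus Theorem \ref{main} contains the main theorem of \cite{Mar}.
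\end{remark}

\begin{remark}
Theorem \ref{sharp} concerns solutions whose nonlinear part lies in $H^1$, and does not exclude rougher ones. We do not treat $d\le6$, nor the Wiener randomisation on its own.
\end{remark}

We now describe the proof. Write $F=\Ut f^\omega$, $u=F+v$ and $g(u)=|u|^{\frac4{d-2}}u$, so that
\begin{equation}\label{forced}
(i\dd_t+\Delta)v=g(v)+e,\qquad e:=g(v+F)-g(v),\qquad v(0)=0 .
\end{equation}
By local smoothing, $e$ has half a derivative in a weighted $L^2_{t,x}$ space, and its Duhamel integral gains a further half (Section \ref{spaces}). As in \cite{Poc,BOP,KMV,Mar}, perturbation theory then reduces the theorem to a bound on $E(v)$ (Section \ref{conditional}). The linear estimates for $F$ are proved in Section \ref{bounds}.

The energy bound (Section \ref{energy}) is the main step. Estimated directly, the part $F_L$ of $F$ at frequency $L$ contributes $L^{1/2}E(v)^{1/2}$ to the energy increment. Local smoothing for $v$ would remove the factor $L^{1/2}$, but the perturbative argument gives it with a constant that grows far too quickly with $E(v)$. We use cancellation instead. On a unit ball and at a fixed time, $F_L$ is spread over $L^{d-1}$ independent frequency cubes. On the other hand, the dispersive estimate alone shows that the Duhamel integral of $g(v)$ is determined on that ball, up to an error $\eta$, by about $\eta^{-d/2}$ bits. The solution therefore carries little information about $F_L$. We may replace $F_L$ by an independent copy and take its expectation, after which the increment almost vanishes by phase rotation. Section \ref{optimality} contains the proof of Theorem \ref{sharp}.

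The tools in this argument come from elsewhere. We expand the energy increment dyadically as one does for nonlinear Young integrals \cite{CG}, count bits by Maurey's empirical method \cite{Pis}, and decouple by chaining and by Marton's coupling \cite{Marton,BLM}. The principle that little information implies little bias is familiar in statistics \cite{RZ}.

\subsection{Randomisation Procedure}\label{randomisation}
Let $0\le\varphi\le1$ be smooth and radial, equal to $1$ for $|x|\le\sqrt d$ and to $0$ for $|x|\ge2\sqrt d$. Put $\varphi_i=\varphi(\cdot-i)/\sum_{k\in\Z^d}\varphi(\cdot-k)$ for $i\in\Z^d$, and let $\square_j$ be the Fourier multiplier with symbol $\varphi_j$. Let $P_M$, $M\in2^\Z$, be the Littlewood-Paley projections, with symbols supported in $M/2\le|\xi|\le2M$. Fix an orthonormal basis $(b_{k,l})$ of $L^2(S^{d-1})$, with $b_{k,l}$ a spherical harmonic of degree $k$, such that
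\begin{equation}\label{good}
\sup_{k,l}\|b_{k,l}\|_{L^q(S^{d-1})}<\infty\qquad\text{for every }q<\infty .
\end{equation}
Such bases exist by \cite{BL}. Let $\Pi_{k,l}$ be the orthogonal projection of $L^2(\R^d)$ onto the functions $a(|x|)b_{k,l}(x/|x|)$. It commutes with the Fourier transform, with multiplication by radial functions, and with $\Ut$. For $\nu=(M,i,j,k,l)$ set
\[
h_{M,i}=P_M(\varphi_if),\qquad f_\nu=\square_j\Pi_{k,l}h_{M,i},\qquad f^\omega=\sum_\nu X_\nu(\omega)f_\nu .
\]
Here the $X_\nu$ are independent, real, mean-zero random variables on $(\Omega,\mathcal A,\PP)$ with $\E e^{\gamma X_\nu}\le e^{C\gamma^2}$ for all $\gamma\in\R$ and a fixed $C$. This is the randomisation of \cite{Sp,Mar}. By almost orthogonality, $\sum_\nu\|f_\nu\|_2^2\lesssim\|f\|_2^2$.

We write $\nu\in j$ when the third entry of $\nu$ is $j$. Put $J_1=\{|j|\le1\}$ and $J_L=\{L/2<|j|\le L\}$ for $L=2,4,8,\dots$, and define
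\[
F^j(t)=\sum_{\nu\in j}X_\nu\Ut f_\nu,\qquad F_L=\sum_{j\in J_L}F^j,\qquad F_{\le n}=\sum_{L\le n}F_L .
\]
The $F^j$ are independent, and $F^j$ has Fourier support in $|\xi-j|\le2\sqrt d$.

\section{Notation and Preliminaries}
\subsection{Notation}
Throughout,
\[
\al=\frac4{d-2}<1,\qquad p=1+\al,\qquad r=\frac2{1-\al},\qquad w(t,x)=(1+|t|+|x|)^{\frac32+\frac\al4}.
\]
The letters $K,L,\rho,H$ denote elements of $\{1,2,4,\dots\}$. We put $Q_1=P_{\le1}$ and $Q_K=P_K$ for $K\ge2$. These and similar multipliers are bounded on $L^2$ with the weights $w$ and $\jb x^{\pm1}$, uniformly in $K$. We use the real inner product $\jb{a,b}=\operatorname{Re}\int a\bar b\,dx$, and write $\jb{a,b}_D$ when the integral is over $D$. Finally,
\[
D_\rho(t)=\{x:\rho\le1+|t|+|x|<2\rho\},\qquad \|v\|_{\dot W(I)}=\|\na v\|_{L_t^{\frac{2(d+2)}{d-2}}L_x^{\frac{2d(d+2)}{d^2+4}}(I)} .
\]
Implicit constants may depend on $d$, $f$, the subgaussian constant, and the parameters $A$ and $\ep$ introduced below.

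\subsection{Properties of the Nonlinearity}
We regard $g'(a)$ as a real-linear map of $\C$. It satisfies $|g'(a)|\lesssim|a|^\al$ and $|g'(a)-g'(b)|\lesssim|a-b|^\al$. Hence, for $\al\le\kappa\le1$,
\begin{equation}\label{double}
|g(a+b+c)-g(a+b)-g(a+c)+g(a)|\lesssim\min\{|b|^\al|c|,|b||c|^\al\}\le|b|^\kappa|c|^{p-\kappa}.
\end{equation}
The exponent $r$ is chosen so that
\begin{equation}\label{holder}
\||a|^\al b\|_2\le\|a\|_2^\al\|b\|_r .
\end{equation}

\subsection{Deterministic Estimates}
Besides the Strichartz estimates \cite{KT}, we use the local smoothing estimates \cite{KY,BAK,KPV}
\begin{gather}
\|\jb x^{-1}\Ut h\|_{L^2_{t,x}}\lesssim\min\{\|h\|_2,\|h\|_{\dot H^{-1/2}}\},\label{ls1}\\
\sum_{k=0}^1\Big\|\jb x^{-1}\na^k\int_{t_0}^te^{i(t-s)\Delta}S(s)\,ds\Big\|_{L^2_{t,x}}\lesssim\|\jb xS\|_{L^2_{t,x}} .\label{ls2}
\end{gather}
Splitting a function according to its size gives the following. If $0<\vartheta<1$, $\frac1q=\frac{1+\vartheta}2$ and $\xi>0$, then every $\psi\in L^q$ can be written as
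\begin{equation}\label{split}
\psi=\psi^1+\psi^2,\qquad\|\psi^1\|_1\le\xi^{\vartheta-1}\|\psi\|_q,\qquad\|\psi^2\|_2\le\xi^\vartheta\|\psi\|_q .
\end{equation}

The next theorem collects the results we need on the unforced equation. Part (i) is due to Visan \cite{Vis}, and part (ii) is a special case of the long-time perturbation theorem of Tao-Visan \cite{TV}.

\begin{theorem}\label{visan}
\emph{(i)} For data $u_0\in H^1$, equation \eqref{NLS} has a unique solution $u\in C(\R;H^1)$. It conserves mass and energy, lies in $L^{2(d+2)/d}_{t,x}$, and satisfies $\|u\|_{\dot W(\R)}\le\mathcal K(E(u_0))$ for a non-decreasing function $\mathcal K$.

\emph{(ii)} For each $B>0$ there is $\ep_1>0$ with the following property. Let $I\ni t_0$ be compact, and let $\tilde u\in C(I;H^1)$ satisfy $\|\tilde u\|_{L^\infty_t\dot H^1_x(I)}+\|\tilde u\|_{\dot W(I)}\le B$ and
\[
\big\|\na[(i\dd_t+\Delta)\tilde u-g(\tilde u)]\big\|_{L^2_tL_x^{2d/(d+2)}(I)}\le\ep_1 .
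\]
Then the solution $u$ with $u(t_0)=\tilde u(t_0)$ satisfies $\|u-\tilde u\|_{\dot W(I)}\le1$.
\end{theorem}

\subsection{Probabilistic Estimates}
We use the inequality $\|\sum a_\nu X_\nu\|_{L^q(\Omega)}\lesssim\sqrt q\,\|a\|_{\ell^2}$, $2\le q<\infty$, of \cite{BT}. Taking $q\sim h$ shows that the maximum of at most $e^h$ such sums, $h\ge1$, has $L^4(\Omega)$ norm at most $C\sqrt h\max\|a\|_{\ell^2}$. We also need a conditional form of Marton's inequality \cite{Marton}, \cite[Chapter 8]{BLM}.

\begin{lemma}\label{coupling}
Let $U,Y_1,\dots,Y_J$ be independent random variables with values in standard Borel spaces, and let $\mathsf a$ be a random variable taking at most $e^h$ values. On an extension of the probability space there is a copy $(Y_j')$ of $(Y_j)$, independent of $(U,\mathsf a)$, such that $\sum_j\PP(Y_j\ne Y_j')^2\le h/2$.
\end{lemma}
\begin{proof}
Let $\mathsf p_j$ be the law of $Y_j$ and $\mathsf q_j$ its conditional law given $(U,\mathsf a,Y_{<j})$. Using fresh randomness at each step, construct $Y_j'$ so that, given $(U,\mathsf a,Y_{<j},Y'_{<j})$, the pair $(Y_j,Y_j')$ is a maximal coupling of $\mathsf q_j$ and $\mathsf p_j$. Then $(Y'_j)$ has law $\bigotimes\mathsf p_j$ given $(U,\mathsf a)$. By Pinsker's inequality and the chain rule for mutual information,
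\[
\sum_j\PP(Y_j\ne Y_j')^2\le\tfrac12\sum_j\E\,\mathrm{KL}(\mathsf q_j\|\mathsf p_j)=\tfrac12I(Y;U,\mathsf a)=\tfrac12I(Y;\mathsf a\mid U)\le\tfrac h2 .\qedhere
\]
\end{proof}

\section{Function Spaces}\label{spaces}
For an interval $I$ we measure the forcing by
\begin{gather*}
\gamma_L(I)=L^{\frac12}\big\|w\,(|F_L|+L^{-1}|\na F_L|+L^{-2}|\dd_tF_L|)\big\|_{L^2_tL^r_x(I)},\\
Z(I)^2=\sum_L\gamma_L(I)^2+\Big\|w\Big(\sum_L|F_L|\Big)^\al\Big\|_{L^2_tL^\infty_x(I)}^2 .
\end{gather*}
The quantity $Z(I)^2$ is the integral of a function of $t$ over $I$. So if $Z(\R)$ is finite, we can cut $\R$ into a controlled number of intervals on which $Z$ is small. For $A\ge1$ define the event
\[
\Omega_A=\Big\{Z(\R)^2+\sum_j\|F^j(0)\|_2^2\le A^2\Big\}.
\]
We show in Section \ref{bounds} that $\bigcup_A\Omega_A$ has probability one. On $\Omega_A$, any sum of distinct blocks $F_L$, evaluated at arbitrary times, is $O(1)$ in $L^2$. Also $(\sum_L|F_L|)^\al\in L^1_tL^\infty_x(\R)$, because $w\ge(1+|t|)^{3/2}$.

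\begin{lemma}\label{forcing}
Let $\omega\in\Omega_A$, and let $F$ be either $\Ut f^\omega$ or one of its truncations $F_{\le n}$. Let $v\in L^\infty(I;H^1)$ with $\|v\|_{L^\infty_tL^2_x}\lesssim1$. Put $e=g(v+F)-g(v)$ and $r_K=K^{1/2}\|wQ_Ke\|_{L^2_{t,x}(I)}$. Then
\begin{equation}\label{ebound}
\|we\|_{L^2_{t,x}(I)}\lesssim Z(I),\qquad\|r_K\|_{\ell^2}\lesssim(1+\|\na v\|_{L^\infty_tL^2_x})Z(I).
\end{equation}
For $t_0\in I$, the function $z=-i\int_{t_0}^te^{i(t-s)\Delta}e(s)\,ds$ lies in $C(I;H^1)$, and on $I$
\begin{equation}\label{zbound}
\|z\|_{L^\infty_tH^1_x}+\|z\|_{\dot W}\lesssim\|r_K\|_{\ell^2},\qquad\big\|\jb x^{-1}(K^2|Q_Kz|+|\dd_tQ_Kz|)\big\|_{L^2_{t,x}}\lesssim K^{\frac12}r_K .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{holder},
\[
\|w[g(v+F)-g(v+F_{<K})]\|_{L^2_{t,x}}\lesssim\sum_{L\ge K}L^{-\frac12}\gamma_L .
\]
Taking $K=1$ gives the first claim and the bound for $r_1$. For $K\ge2$ we also use
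\[
|\na[g(v+F_{<K})-g(v)]|\lesssim|v+F_{<K}|^\al|\na F_{<K}|+|F_{<K}|^\al|\na v|
\]
and Bernstein's inequality. This gives
\[
r_K\lesssim\sum_L\min\{K/L,L/K\}^{\frac12}\gamma_L+K^{-\frac12}Z(I)\|\na v\|_{L^\infty_tL^2_x},
\]
and \eqref{ebound} follows from Schur's test.

The dual of \eqref{ls1} bounds $Q_Kz$ in $C(I;H^1)$ by $Cr_K$. Together with the Strichartz estimates and the Christ-Kiselev lemma \cite{CK}, it gives the same bound in $\dot W$, whose time exponent exceeds $2$. We sum in $K$ by the Littlewood-Paley inequality. The last estimate follows from \eqref{ls2} and $\dd_tQ_Kz=i\Delta Q_Kz-iQ_Ke$.
\end{proof}

\section{Conditional Scattering}\label{conditional}
For dyadic $n$, let $u_n$ be the global solution of \eqref{NLS} with data $F_{\le n}(0)\in H^1$, and put $v_n=u_n-F_{\le n}$. On $\Omega_A$, conservation of mass gives $\|v_n\|_{L^\infty_tL^2_x}\lesssim1$.

\begin{proposition}\label{cond}
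Suppose that $\omega\in\Omega_A$ and $\liminf_n\sup_{t\in\R}E(v_n(t))<\infty$. Then the conclusions of Theorem \ref{main} hold for this $\omega$.
\end{proposition}
\begin{proof}
Pass to a subsequence along which $E(v_n(t))\le\la$ for all $t$. Constants in this proof may depend on $\la$.

\emph{Spacetime bounds.} Let $I=[t_0,t_1]$ satisfy $Z(I)\le\eta$, let $z$ be as in Lemma \ref{forcing} for $v_n$ and $F_{\le n}$, and set $\tilde u=v_n-z$. Then $\|z\|_{L^\infty_t\dot H^1_x}+\|z\|_{\dot W}\lesssim\eta$ and $(i\dd_t+\Delta)\tilde u=g(\tilde u+z)$. On any subinterval, H\"older's and Sobolev's inequalities give
\[
\|\na[g(\tilde u+z)-g(\tilde u)]\|_{L^2_tL_x^{2d/(d+2)}}\lesssim\eta^\al\|\tilde u\|_{\dot W}+\eta(\|\tilde u\|_{\dot W}+\eta)^\al .
\]
Take $\eta=\eta(\la,A)$ small. By Theorem \ref{visan}, the bound $\|\tilde u\|_{\dot W([t_0,t])}\le\mathcal K(\la)+2$ implies the same bound with $\mathcal K(\la)+1$. By continuity it holds on all of $I$. Summing over a partition of $\R$ we obtain $\|v_n\|_{\dot W(\R)}\lesssim1$.

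\emph{Existence.} We have
\[
|g(u_n)-g(u_{n'})|\lesssim\Big(|v_n|^\al+|v_{n'}|^\al+\Big(\sum_L|F_L|\Big)^\al\Big)|u_n-u_{n'}| ,
\]
and the first factor is bounded in $L^{(d+2)/2}_{t,x}+L^1_tL^\infty_x$. We apply the Strichartz estimates on a bounded number of intervals on which this factor is small. Since $F_{\le n}(0)\to f^\omega$ in $L^2$, it follows that $u_n$ is Cauchy in $L^\infty_tL^2_x\cap L^{2(d+2)/d}_{t,x}(\R)$. The limit $u$ solves \eqref{NLS} with data $f^\omega$, and $v=u-\Ut f^\omega$ lies in $L^\infty_tH^1_x\cap\dot W\cap L^{2(d+2)/d}_{t,x}(\R)$.

\emph{Continuity and scattering.} By \eqref{forced}, Lemma \ref{forcing} and the Strichartz estimates,
\[
\Big\|\int_Ie^{-is\Delta}g(u(s))\,ds\Big\|_{H^1}\lesssim Z(I)+\|v\|_{\dot W(I)}^\al .
\]
Thus $e^{-it\Delta}v(t)$ is continuous in $H^1$ and converges in $H^1$ as $t\to\pm\infty$.

\emph{Uniqueness.} Let $F+v$ and $F+v'$ be solutions with $v,v'\in C(I;H^1)$ that agree at one point of a compact interval $I$. Then $|v|^\al+|v'|^\al$ is the sum of a bounded function and a function which is arbitrarily small in $L^\infty_tL^{d/2}_x$, while $|F|^\al\in L^1_tL^\infty_x$. If $I$ is short, the endpoint Strichartz estimate bounds the norm of $v-v'$ in $L^\infty_tL^2_x\cap L^2_tL^{2d/(d-2)}_x$ by half of itself. Hence $v=v'$.
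\end{proof}

\section{Almost sure bounds for the forcing term}\label{bounds}
Let $\Lambda(x)=\jb x^{-10d}$ and $\chi_\rho(x)=\jb{x/\rho}^{-5d}$, and introduce the square functions
\[
\sigma_j(t)^2=\Lambda*\sum_{\nu\in j}|\Ut f_\nu|^2 .
\]
Each $\sigma_j(t,\cdot)$ varies by a bounded factor on unit balls. If a symbol $a$ and its derivatives up to order $11d$ are bounded by $B$ on $|\xi-j|\le3\sqrt d$, then the Cauchy-Schwarz inequality gives
\begin{equation}\label{mult}
\sum_{\nu\in j}|a(-i\na)\Ut f_\nu(x)|^2\lesssim B^2\sigma_j(t,x)^2 .
\end{equation}

Let $\mathcal M_L$ be the set of $M$ for which the supports of the symbols of $P_M$ and of some $\square_j$, $j\in J_L$, meet. There is $L_0=L_0(d)$ such that $\mathcal M_L\subset[L/8,4L]\cap[1,\infty)$ for $L\ge L_0$. Put
\begin{equation}\label{cL}
c_L^2=\sum_{M\in\mathcal M_L}\sum_i\|\jb{x-i}^{2d+2}h_{M,i}\|_2^2\quad(L\ge L_0),\qquad c_L=\|f\|_2\quad(L<L_0).
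\end{equation}
The Leibniz rule on the Fourier side shows that $\sum_Lc_L^2\lesssim\|f\|_2^2$.

\begin{proposition}\label{square}
Let $0<\ep<1$. For all $L,\rho$ there is a deterministic function $m=m_{L,\rho}(t)$ with $\|m\|_{L^2_t(\R)}\lesssim c_L\rho^\ep(\rho/L)^{1/2}$ such that, with $\sigma^2=\sum_{j\in J_L}\sigma_j^2$,
\begin{gather}
\|\chi_\rho\sigma(t)\|_2\lesssim m(t),\qquad\max_{j\in J_L}\|\chi_\rho\sigma_j(t)\|_{L^2\cap L^\infty}\lesssim L^{\ep-\frac{d-1}2}m(t),\label{sq1}\\
\|\sigma(t)\|_{L^\infty(D_\rho(t))}\lesssim\rho^{-\frac{d-1}2}m(t).\label{sq2}
\end{gather}
\end{proposition}
\begin{proof}
Put $\zeta=(1+|x/\rho|^2)^{-1}$ and $\varrho(t,y)=\sum_{M\in\mathcal M_L}\sum_i|\Ut h_{M,i}(y)|^2$. We first show that
\begin{equation}\label{rho}
\iint\zeta^2\varrho\,dy\,dt\lesssim c_L^2\frac\rho L,\qquad\sup_y\int_{|t|\ge\rho/2}\varrho(t,y)\,dt\lesssim c_L^2\frac{\rho^{1-d+\ep}}L\quad(\rho\ge4).
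\end{equation}
Rescaling \eqref{ls1} bounds the first integral by $C\sum_{M,i}\rho M^{-1}\|h_{M,i}\|_2^2$. This suffices for $L\ge L_0$. For $L<L_0$ we use in addition $\|h_{M,i}\|_2\lesssim M^{d/2}\|\varphi_if\|_1\lesssim M^{d/2}\|\varphi_if\|_2$.

For $L<L_0$, the second bound follows from $|\Ut h_{M,i}|\lesssim\min\{M^d,|t|^{-d/2}\}\|\varphi_if\|_1$. For $L\ge L_0$, translate so that $i=0$. Write $h=h_{M,0}$ and let $\Xi$ be the Fourier transform of $\jb x^{2d+2}h$, which is supported in $|\eta|\sim M$. For $|t|\ge1$, the Fourier transform of $e^{i|x|^2/4t}\jb x^{-2d-2}$ is $O(\jb\xi^{-d-1})$. The explicit formula for $\Ut$ therefore gives
\[
|\Ut h(y)|^2\lesssim|t|^{-d}\int\jb{y/2t-\eta}^{-d-1}|\Xi(\eta)|^2\,d\eta .
\]
For $|\eta|\sim M$ we have $\int_{|t|\sim T}\jb{y/2t-\eta}^{-d-1}dt\lesssim T/M$. Indeed, either $|y|\ll MT$ and the integrand is $O(M^{-d-1})$, or the point $y/2t$ moves along a line at speed $\gtrsim M/T$. Summing over dyadic $T\ge\rho/2$ proves \eqref{rho}.

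We may therefore take
\[
m(t)^2=\rho^\ep\int\zeta^2\varrho\,dy+\mathbf 1_{|t|\ge\rho/2\ge2}\;\rho^{d-1}\int\jb y^{1-d+\ep}\zeta^2\varrho\,dy .
\]
Let $\Psi=\Pi_{k,l}\Ut h_{M,i}$. Writing $\Psi=(1+|x/\rho|^2)\zeta\Psi$ and commuting the polynomial past $\square_j$, we find
\[
\|\chi_\rho\square_j\Psi\|_2\lesssim\|\widehat{\zeta\Psi}\|_{L^2(|\xi-j|\le2\sqrt d)} .
\]
Since $\chi_\rho^2*\Lambda\lesssim\chi_\rho^2$, summing the squares over all indices gives the first part of \eqref{sq1}. The function $\widehat{\zeta\Psi}$ is a radial function times $b_{k,l}$, and the ball $|\xi-j|\le2\sqrt d$ subtends a cap of measure $O(L^{1-d})$. By \eqref{good} and H\"older's inequality on the cap, the right-hand side above is $\lesssim L^{\ep-(d-1)/2}\|\zeta\Psi\|_2$. This gives the second part in $L^2$, and the bound in $L^\infty$ follows from slow variation.

For \eqref{sq2} we use $\sum_j|\square_j\Psi|^2\lesssim\Lambda*|\Psi|^2$, which is Parseval's identity on a unit cube; see \cite[Lemma 2.8]{KMV}. By \eqref{good} and H\"older's inequality,
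\[
\int_{S^{d-1}}\Lambda(x-R\theta)|b_{k,l}(\theta)|^2d\theta\lesssim\jb R^{1-d+\ep}\jb{|x|-R}^{-8d}.
\]
Summing in $k,l$ by orthonormality, we obtain
\[
\sigma(t,x)^2\lesssim\int\jb y^{1-d+\ep}\jb{|x|-|y|}^{-8d}\varrho(t,y)\,dy .
\]
Let $x\in D_\rho(t)$. If $1+|x|\ge\rho/2$, the weight in this integral is $\lesssim\rho^{1-d+\ep}\zeta(y)^2$. Otherwise $|t|\ge\rho/2\ge2$, and the weight is $\lesssim\jb y^{1-d+\ep}\zeta(y)^2$. In both cases \eqref{sq2} follows.
\end{proof}

Applying Sobolev's embedding $W^{1,q}\subset L^\infty$ on balls of radius $1/L$, with $q$ large, and then \eqref{mult} and \eqref{sq2}, we obtain
\begin{equation}\label{Linfty}
\|F_L(t)\|_{L^4(\Omega;L^\infty(D_\rho(t)))}\lesssim(L\rho)^\ep\rho^{-\frac{d-1}2}m_{L,\rho}(t).
\end{equation}

\begin{proposition}\label{Zfinite}
We have $\E\gamma_L(\R)^2\lesssim c_L^2$ and $\PP(\bigcup_A\Omega_A)=1$.
\end{proposition}
\begin{proof}
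Note that $(d-1)\al=4+\al$. Interpolation gives $\|\sigma(t)\|_{L^r(D_\rho(t))}\lesssim\rho^{-2-\al/2}m(t)$. So by \eqref{mult}, for small $\ep$,
\[
\E\gamma_L(\R)^2\lesssim L\sum_\rho\rho^{3+\frac\al2}\rho^{-4-\al}\|m_{L,\rho}\|_{L^2_t}^2\lesssim c_L^2 .
\]
By \eqref{Linfty} and H\"older's inequality on $|t|\le2\rho$, the $L^2(\Omega;L^2_tL^\infty_x)$ norm of $w(\sum_L|F_L|)^\al$ is at most a constant times
\[
\sum_{L,\rho}\rho^{\frac32+\frac\al4}\,\rho^{-2-\frac\al2}\,(L\rho)^{2\ep}\rho^{\frac12}L^{-\frac\al2}<\infty .
\]
Finally, $\E\sum_j\|F^j(0)\|_2^2\lesssim\|f\|_2^2$.
\end{proof}

\section{Energy bound}\label{energy}
\begin{theorem}\label{energythm}
There is $c=c(d)>0$ such that for every $A\ge1$, uniformly in $n$ and in $\la\ge1$,
\[
\PP\Big(\Omega_A\cap\Big\{\sup_{t\in\R}E(v_n(t))>\la\Big\}\Big)\lesssim\la^{-c}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} given Theorem \ref{energythm}]
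By Fatou's lemma, the part of $\Omega_A$ on which $\liminf_n\sup_tE(v_n(t))>\la$ has probability $O(\la^{-c})$. Let $\la\to\infty$, and apply Propositions \ref{cond} and \ref{Zfinite}.
\end{proof}

For the rest of the section we write $v=v_n$ and $F=F_{\le n}$. We treat $t\ge0$, as negative times are handled in the same way. Let $T$ be the first time at which $E(v(t))=\la$, and let $\mathcal B=\Omega_A\cap\{T<\infty\}$. We must show that $\la\PP(\mathcal B)\lesssim\la^{1-c}$.

\subsection{Dyadic Expansion of the Energy Increment}
In this subsection we work on $\mathcal B$. Write $v=y+z$, where $y$ and $z$ are the Duhamel integrals from time $0$ of $g(v)$ and of $e$. Extend $v,y,z$ by zero to $t<0$. Lemma \ref{forcing} on $[0,T]$ gives $\|e\|_{L^2_{t,x}}\lesssim1$ and $\|r_K\|_{\ell^2}\lesssim\la^{1/2}$, so $v,y,z$ are $O(\la^{1/2})$ in $H^1$. Moreover, for $t,t'\le T$,
\begin{equation}\label{incr}
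\|v(t)-v(t')\|_2+\|y(t)-y(t')\|_2\lesssim\la^{\frac12}|t-t'|^{\frac12}.
\end{equation}
To see this, pair the equation for $v$ with $v(t)-v(t')$ and integrate from $t'$ to $t$. The terms $\Delta v$ and $g(v)$ contribute $O(\la|t-t'|)$, since the energy controls both $\|\na v\|_2^2$ and $\|v\|_{p+1}^{p+1}$. The term $e$ contributes $O(|t-t'|^{1/2}\|v(t)-v(t')\|_2)$. The same argument applies to $z$.

For $b\in H^1$ put
\[
U(t,b)=\frac1{p+1}\int|b+F(t)|^{p+1}-|b|^{p+1}\,dx .
\]
Its derivative in $b$ is $g(b+F(t))-g(b)$. Because $F$ has compact Fourier support, this is a continuous function of $(t,b)$ with values in $H^1$. We have
\[
E(v)+U(t,v)=E(u_n)-\jb{\na v,\na F}-\tfrac12\|\na F\|_2^2 ,
\]
and the right-hand side has time derivative $\jb{g(u_n),\dd_tF}=(\dd_tU)(t,v)$. Since $v\in C_tH^1_x\cap C^1_tH^{-1}_x$, we conclude that $\frac d{dt}E(v)=-\jb{e,\dd_tv}$.

Let $\tilde v(t)=v(\min\{t,T\})$ and
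\[
J(\tau)=-\frac1\tau\int_\R U(t,\tilde v(t))-U(t,\tilde v(t-\tau))\,dt .
\]
The integrand vanishes outside $[0,T+\tau]$. By the above, $J(\tau)\to E(v(T))=\la$ as $\tau\to0$. By \eqref{holder}, $|J(1)|\lesssim\|F\|_{L^1_tL^r_x}\lesssim1$.

Now let $\tau\in\{\frac12,\frac14,\dots\}$ and write
\[
N=\tau^{-\frac12},\qquad\dl=\dl(N,L)=\min\{1,L^2/N^2\},\qquad b=\theta\tilde v(t)+(1-\theta)\tilde v(t-\tau).
\]
Splitting the difference in $J(2\tau)$ at $\tilde v(t-\tau)$ and translating the second half in time gives
\begin{align*}
J(\tau)-J(2\tau)&=\frac{N^2}2\int_0^1\!\!\int_0^{T+\tau}\big\langle g(b+F(t+\tau))-g(b+F(t)),\,\tilde v(t)-\tilde v(t-\tau)\big\rangle\,dt\,d\theta\\
&=\frac{N^2}2\sum_{L\le n}\int_0^1\!\!\int_0^{T+\tau}\jb{\Theta_L,\tilde v(t)-\tilde v(t-\tau)}\,dt\,d\theta ,
\end{align*}
where
\[
\Theta_L=g(b+\tilde F+F_L(t+\tau))-g(b+\tilde F+F_L(t)),\qquad\tilde F=\sum_{L'<L}F_{L'}(t+\tau)+\sum_{L<L'\le n}F_{L'}(t).
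\]
Note that $\tilde F$ is independent of $F_L$. By \eqref{holder},
\begin{equation}\label{theta}
\|w\Theta_L\|_{L^2_{t,x}}\lesssim\dl L^{-\frac12}\gamma_L(\R).
\end{equation}

Two parts of the sum can be bounded pathwise. By \eqref{incr} and \eqref{theta}, the times $T\le t\le T+\tau$ contribute at most $C\la^{1/2}\sum_L\dl L^{-1/2}\lesssim\la^{1/2}N^{-1/2}$, which is summable in $N$. Next, \eqref{zbound} gives
\[
\|\jb x^{-1}(z(t)-z(t-\tau))\|_{L^2_{t,x}([0,T])}\lesssim\sum_K\dl(N,K)K^{-\frac32}r_K .
\]
Hence the total contribution of $z$ is at most a constant times
\[
\sum_N\Big(\sum_L\min\Big\{\frac NL,\frac{L^3}{N^3}\Big\}^{\frac12}\gamma_L\Big)\Big(\sum_K\min\Big\{\frac{N^3}{K^3},\frac KN\Big\}^{\frac12}r_K\Big)\lesssim\|\gamma_L\|_{\ell^2}\|r_K\|_{\ell^2}\lesssim\la^{\frac12}.
\]

It remains to treat $y$. Put $\phi=y(t)-y(t-\tau)$ on the event $\mathcal B\cap\{t\le T\}$, and set $\phi=b=0$ off this event. Then $\|\phi\|_2\lesssim\la^{1/2}N^{-1}$ everywhere. Taking expectations, we have shown that
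\begin{equation}\label{reduction}
\la\PP(\mathcal B)\lesssim\la^{\frac12}+\sum_{N,L}N^2\int_0^1\!\!\int_0^\infty|\E\jb{\Theta_L,\phi}|\,dt\,d\theta .
\end{equation}
From now on $\ep>0$ is small, and $X\lax Y$ means $X\lesssim L^{C\ep}Y$ with $C$ depending only on $d$. The key estimate is the following.

\begin{proposition}\label{key}
There is $c_0=c_0(d)>0$ such that if $\la\le L^2$, $L^{\frac12-\ep}\le N\le L^2$, $\rho\le L^{\frac12}$ and $0\le\theta\le1$, then
\[
N^2\int_0^{2\rho}|\E\jb{\Theta_L,\phi}_{D_\rho(t)}|\,dt\lax\la L^{-c_0}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{energythm} given Proposition \ref{key}]
By \eqref{theta} and the Cauchy-Schwarz inequality, for $R\ge1$,
\begin{equation}\label{trivial}
N^2\iint_{1+|t|+|x|\ge R}|\Theta_L||\phi|\,dx\,dt\lesssim\la^{\frac12}N\dl L^{-\frac12}R^{-1-\frac\al4}.
\end{equation}
Since $\sum_NN\dl\lesssim L$, the frequencies $L\le\la^{1/2}$ contribute $O(\la^{3/4})$ to \eqref{reduction}. Let $L>\la^{1/2}$. By \eqref{trivial}, the ranges $N<L^{1/2-\ep}$ and $N>L^2$ contribute $O(\la^{1/2}L^{-\ep})$, and the region $1+|t|+|x|\ge L^{1/2}$ contributes $O(\la^{1/2}L^{-\al/8})$. There remain $O(\log^2L)$ pairs $(N,\rho)$, all covered by Proposition \ref{key}. Fix $\ep=\ep(d)$ small enough. Then each $L>\la^{1/2}$ contributes $O(\la L^{-\ep})$, and the sum is $O(\la^{1-\ep/2})$.
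\end{proof}

We now fix parameters as in Proposition \ref{key}, and write $D=D_\rho(t)$ and $m=m_{L,\rho}(t)$. Time integrals are over $[0,2\rho]$. By Proposition \ref{square} and H\"older's inequality,
\begin{equation}\label{mint}
\int m^q\,dt\lax\rho L^{-\frac q2}\qquad(0<q\le2).
\end{equation}

\subsection{Entropy of the Nonlinear Part}
Let $B_{2\rho}=\{|x|\le2\rho\}$.

\begin{lemma}\label{cover}
Let $\gamma\in\{\frac32,2\}$ and $\frac1q=\frac12+\frac\gamma d$. Let $K\le L^2$ and let $1\le\mathsf n\le L^{d+2}$ be an integer. The set of functions
\[
\int_0^{2\rho}e^{is\Delta}P_{\le2K}S(s)\,ds\qquad\text{with}\qquad\int_0^{2\rho}\min\{K,\rho/s\}^\gamma\|S(s)\|_q\,ds\le1
\]
can be covered by $L^{C\mathsf n}$ balls of radius $C\mathsf n^{-\gamma/d}$ in $L^2(B_{2\rho})$.
\end{lemma}
\begin{proof}
Let $k_s$ be the kernel of $e^{is\Delta}P_{\le2K}$, and put $\mu(s)=\min\{K,\rho/s\}^{d/2}$. Plancherel's theorem and the dispersive estimate show that the atoms
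\[
a\,\mu(s)^{-1}k_s(\cdot-x_0),\qquad a\in\C,\ |a|\le1,\quad0\le s\le2\rho,\quad x_0\in\R^d,
\]
are bounded in $L^2(B_{2\rho})$. They are $L^C$-Lipschitz in $(a,s,x_0)$, and have norm at most $L^{-d-2}$ when $|x_0|\ge L^C$. So they admit an $\mathsf n^{-1/2}$-net with at most $L^C$ elements.

In a Hilbert space, the average of $\mathsf n$ independent samples of a bounded random vector is within $O(\mathsf n^{-1/2})$ of its expectation in mean square. Hence every point of the closed convex hull of the atoms is within $O(\mathsf n^{-1/2})$ of an average of $\mathsf n$ elements of the net. There are at most $L^{C\mathsf n}$ such averages.

Split $S(s)=S^1(s)+S^2(s)$ by \eqref{split}, with $\vartheta=2\gamma/d$ and $\xi=\mu(s)\mathsf n^{-1/2}$. Since $\mu(s)^\vartheta=\min\{K,\rho/s\}^\gamma$,
\[
\int\|S^2(s)\|_2\,ds\le\mathsf n^{-\frac\gamma d},\qquad\int\mu(s)\|S^1(s)\|_1\,ds\le\mathsf n^{\frac12-\frac\gamma d}.
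\]
The contribution of $S^2$ has norm $O(\mathsf n^{-\gamma/d})$. That of $S^1$ lies in $\mathsf n^{1/2-\gamma/d}$ times the closed convex hull of the atoms.
\end{proof}

\begin{lemma}\label{compress}
For each $t\in[0,2\rho]$ there are finite measurable partitions $\mathcal P_H$ of $\Omega$, $H\le L^{d-1}$, which become finer as $H$ increases and satisfy $\log\#\mathcal P_H\lax\la H$, such that $\phi_H=\E[\phi\mid\mathcal P_H]$ and $b_H=\E[b\mid\mathcal P_H]$ obey
\begin{gather}
\|\phi-\phi_H\|_{L^2(\Omega\times D)}\lax\la^{\frac12}\min\{N^{-1},\rho H^{-\frac2d}\},\label{phiH}\\
\|b-b_H\|_{L^2(\Omega\times D)}\le\eta_H(t),\qquad\|\eta_H\|_{L^2_t}\lax\la^{\frac12}\rho^{\frac32}H^{-\frac3{2d}} .\label{bH}
\end{gather}
\end{lemma}
\begin{proof}
Conditional expectation is the best approximation in $L^2(\Omega\times D)$. So it is enough to approximate $y$ and $z$ at the times $t$ and $t-\tau$, on the event $\mathcal B\cap\{t\le T\}$, by random functions taking at most $\exp(C\la H\log^2L)$ values. We then let $\mathcal P_H$ be generated by this event and the approximations at levels $H'\le H$. Frequencies $K>L^2$ may be discarded, as they contribute $O(\la^{1/2}L^{-2})$ and $L^{-2}\le H^{-2/d}$. For each $K\le L^2$ we apply Lemma \ref{cover} with $\mathsf n=\lceil\la H\rceil$, using
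\[
\int_0^\infty\min\{K,\rho/s\}^\gamma ds\lesssim\rho K^{\gamma-1}.
\]

For $y$ take $\gamma=2$. Since $\||v|^\al\|_{d/2}=\|v\|_{p+1}^\al\lesssim\la^{2/d}$, the chain rule gives
\[
\|Q_Kg(v)\|_{\frac{2d}{d+4}}\lesssim K^{-1}\la^{\frac12+\frac2d}.
\]
For $K=1$ we use instead the bound on $\|v\|_2$. Thus $Q_Ky(t)$ is approximated to within $C\rho\la^{\frac12+\frac2d}(\la H)^{-\frac2d}=C\la^{\frac12}\rho H^{-\frac2d}$. Together with $\|\phi\|_2\lesssim\la^{1/2}N^{-1}$, this proves \eqref{phiH}.

For $z$ take $\gamma=\frac32$. As $w^{-1}$ is bounded in $L^{2d/3}_x$, we have $\|Q_Ke\|_{L^2_tL^q_x([0,T])}\lesssim\la^{1/2}K^{-1/2}$. Define
\[
a_K(t)=\mathbf 1_{\mathcal B\cap\{0\le t\le T\}}\int_0^t\min\{K,\rho/s\}^{\frac32}\|Q_Ke(t-s)\|_q\,ds .
\]
By Young's inequality, $\|a_K\|_{L^2_t}\lesssim\la^{1/2}\rho$ and $a_K\lesssim L^C$. We record the integer $\lceil a_K(t)\rceil$, which takes $O(L^C)$ values, and use the cover of Lemma \ref{cover} dilated by this factor. This approximates $Q_Kz(t)$ to within $C(1+a_K(t))H^{-3/(2d)}$. Summing in $K$ and adding the error for $y$ gives \eqref{bH}.
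\end{proof}

By Jensen's inequality we also have, for every $\omega$,
\begin{equation}\label{jensen}
\|\phi_H\|_2\lesssim\la^{\frac12}N^{-1},\qquad\|b_H\|_{p+1}^\al\lesssim\la^{\frac2d}.
\end{equation}

\subsection{Proof of Proposition \ref{key}}
We first choose two levels of approximation. Put
\[
\kappa=\max\{\al,\tfrac12\},\qquad\beta=\frac{1-\kappa/2}{p-\kappa},
\]
and fix $h_0<h_1$, depending only on $d$, such that
\begin{equation}\label{h}
\frac{2d}3\beta<h_0<d-4,\qquad d-\frac{pd}4<h_1<\min\{d-3,\,d+1-4\beta\}.
\end{equation}
This is possible for every $d\ge7$. Indeed, $pd>12$ in all cases. If $d\le10$, then $\beta=\frac{d-4}{d-2}\le\frac34$, so that $\frac{2d}3\beta<d-4$ and $d+1-4\beta\ge d-2$. If $d\ge10$, then $\beta=\frac{3(d-2)}{2(d+6)}$, so that
\[
\frac{2d}3\beta=d-8+\frac{48}{d+6}<d-4,\qquad d+1-4\beta=d-5+\frac{48}{d+6}>\frac{3d}4-1>d-\frac{pd}4 .
\]
Let $H_0\le H_1$ be the largest dyadic numbers not exceeding $L^{h_0}$ and $L^{h_1}$.

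Write $F_L=F_L(t)$ and $G=F_L(t+\tau)-F_L(t)$, and define $G^j$ likewise. Since $\tau L\le L^{2\ep}$, we may apply \eqref{mult} to the symbols $e^{-is|\xi|^2}$, $0\le s\le\tau$, at a cost $L^{C\ep}$. Thus for $t'\in[t,t+\tau]$, $j\in J_L$ and $q<\infty$,
\begin{equation}\label{moments}
\Big\||F^j(t')|+L^{-2}|\dd_tF^j(t')|+L^{-1}|(\dd_t+i|j|^2)F^j(t')|+\dl^{-1}|G^j|\Big\|_{L^q(\Omega)}\lax\sigma_j(t)
\end{equation}
at every $x$, with a constant depending on $q$. As in \eqref{Linfty},
\begin{equation}\label{FG}
\big\||F_L|+\dl^{-1}|G|\big\|_{L^4(\Omega;L^2(D))}\lax m,\qquad\big\||F_L|+\dl^{-1}|G|\big\|_{L^4(\Omega;L^\infty(D))}\lax\rho^{-\frac{d-1}2}m .
\end{equation}
We will repeatedly use $\rho^{-(d-1)\al/2}\le\rho^{-2}$ and $N\dl^\kappa\le L$, as well as
\begin{equation}\label{mixed}
\||a|^\kappa|a'|^{p-\kappa}\|_2\le\|a\|_\infty^\al\|a\|_2^{\kappa-\al}\|a'\|_2^{p-\kappa}.
\end{equation}
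Fix also a real Schwartz function $\chi_0$ with compact Fourier support and $\chi_0\ge1$ on $\{|x|\le2\}$, and put $\tilde\chi=\chi_0(\cdot/\rho)$. Then $|\tilde\chi|\lesssim\chi_\rho$, and multiplication by $\tilde\chi$ enlarges Fourier supports by $O(1)$.

\medskip\noindent\textbf{Step 1: Freezing the base point.}
Let $B=b_{H_0}+\tilde F$ and
\[
\mathcal N(F_L,G)=g(B+F_L+G)-g(B+F_L)-g'(B)G .
\]
By \eqref{double}, $\Theta_L=g'(B)G+\mathcal N(F_L,G)+O(|G|^\kappa|b-b_{H_0}|^{p-\kappa})$. By \eqref{mixed}, \eqref{FG}, \eqref{mint}, \eqref{bH} and H\"older's inequality, the error term contributes
\[
\lax\la^{\frac12}N\dl^\kappa\rho^{-2}\int m^\kappa\eta_{H_0}^{p-\kappa}\,dt\lax\la\,\rho^{p-\kappa-1}L^{1-\frac\kappa2}H_0^{-\frac3{2d}(p-\kappa)} .
\]
Here $p-\kappa\le1$, and the total power of $L$ is negative because $h_0>\frac{2d}3\beta$.

\medskip\noindent\textbf{Step 2: The linear term.}
Write $G=\sum_\nu X_\nu G_\nu$, and let $\psi\in L^2(D)$ be deterministic. The function $\tilde\chi G_\nu$, $\nu\in j$, has Fourier support within $O(1)$ of $j$. So by \eqref{mult} and \eqref{sq1},
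\[
\sum_\nu\jb{G_\nu,\psi}_D^2\lesssim\sum_{j\in J_L}\sum_{\nu\in j}\|\tilde\chi G_\nu\|_2^2\,\|\widehat{\psi/\tilde\chi}\|_{L^2(|\xi-j|\le C)}^2\lax\dl^2L^{1-d}m^2\|\psi\|_2^2 .
\]
Now let $\mathcal F$ be a deterministic family in the unit ball of $L^{2d/(d+4)}(D)$ with $\log\#\mathcal F\lax\la H$. Split each member by \eqref{split}, with $\vartheta=4/d$ and $\xi=(L/\rho)^{(d-1)/2}(\la H)^{-1/2}$. We bound the $L^1$ parts by \eqref{FG} and the $L^2$ parts by the maximal inequality for subgaussian sums. This gives
\begin{equation}\label{max}
\Big\|\max_{\psi\in\mathcal F}|\jb{G,\psi}_D|\Big\|_{L^4(\Omega)}\lax\dl m\rho^{-\frac{2(d-1)}d}(\la HL^{1-d})^{\frac{d-4}{2d}} .
\end{equation}

Let $\psi$ be a $\mathcal P_H$-measurable random function, with $H\ge H_0$. Given the variables $X_\nu$ with $j\notin J_L$, the function $g'(B)^*\psi$ ranges over a family of at most $\#\mathcal P_H$ functions, while the law of $G$ is unchanged. So we may apply \eqref{max} conditionally, after normalising these functions. Next, $\|\Ut f_\nu\|_{p+1}\lesssim\|f_\nu\|_2$ by Bernstein's inequality, and hence $\|\tilde F\|_{L^4(\Omega;L^{p+1})}\lesssim1$. With \eqref{jensen} this shows $\|g'(B)\|_{L^4(\Omega;L^{d/2})}\lesssim\la^{2/d}$. Put $a=\frac{d-2}d$. By H\"older's inequality and \eqref{mint},
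\begin{equation}\label{lin}
N^2\int\E|\jb{g'(B)G,\psi}_D|\,dt\lax\la^{\frac12}N^2\dl L^{-\frac12}\rho^{-a}(HL^{1-d})^{\frac{d-4}{2d}}\sup_t\|\psi\|_{L^2(\Omega\times D)} .
\end{equation}
When $H=L^{d-1}$, this holds for every random $\psi$, by using \eqref{FG} and interpolation in place of \eqref{max}.

Decompose
\[
\phi=\phi_{H_0}+\sum_{H_0<H\le L^{d-1}}(\phi_H-\phi_{H/2})+(\phi-\phi_{L^{d-1}}).
\]
By \eqref{jensen} and $h_0<d-4$, the first term contributes
\[
\lax\la L^{\frac12-\frac{3(d-4)}{2d}}=\la L^{\frac{6-d}d}.
\]
By \eqref{phiH}, each of the other terms has norm $\lax\la^{1/2}N^{a-1}\rho^aH^{-2a/d}$, where $H=L^{d-1}$ for the last one. Since $N^{1+a}\dl\le L^{1+a}$, it contributes
\[
\lax\la L^{\frac12+a}H^{-\frac{2a}d}(HL^{1-d})^{\frac{d-4}{2d}} .
\]
As $d-4>4a$, this increases with $H$. At $H=L^{d-1}$ it equals $\la L^{1/2-a^2}$, and $a^2\ge\frac{25}{49}>\frac12$. This completes the estimate of the linear term.

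\medskip\noindent\textbf{Step 3: Decoupling the nonlinear term.}
We have $|\mathcal N(F_L,G)|\lesssim(|F_L|+|G|)^\al|G|$. By \eqref{FG} and \eqref{phiH}, replacing $\phi$ by $\phi_{H_1}$ in $\jb{\mathcal N(F_L,G),\phi}_D$ therefore costs
\[
\lax N^2\dl\rho^{-2}\int m^p\,dt\cdot\la^{\frac12}\rho H_1^{-\frac2d}\lax\la^{\frac12}L^{2-\frac p2-\frac{2h_1}d}.
\]
The exponent is negative because $h_1>d-\frac{pd}4$.

For fixed $t$, apply Lemma \ref{coupling} with $Y_j=(X_\nu)_{\nu\in j}$ for $j\in J_L$, with $U$ the remaining variables, and with $\mathsf a$ the cell of $\mathcal P_{H_1}$. Let $F_L'$ and $G'$ be built from the $Y_j'$ in the same way as $F_L$ and $G$. The pair $(F_L',G')$ is then independent of $(B,\phi_{H_1})$, and $\pi_j=\PP(Y_j\ne Y_j')$ satisfies $\sum\pi_j^2\lax\la H_1$.

Put $s_j=\|\chi_\rho\sigma_j(t)\|_2$. We use almost orthogonality after multiplying by $\tilde\chi$, then H\"older's inequality with \eqref{moments}, and finally $\pi_j^{1-\ep}\le L^{d\ep}(\pi_j+L^{-d})$ and \eqref{sq1}. This gives
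\begin{align*}
\|F_L-F_L'\|_{L^2(\Omega\times D)}^2+\dl^{-2}\|G-G'\|_{L^2(\Omega\times D)}^2&\lax\sum_j\pi_j^{1-\ep}s_j^2\\
&\lax(\la H_1)^{\frac12}\max_js_j\Big(\sum_js_j^2\Big)^{\frac12}+L^{-d}m^2\\
&\lax(\la H_1L^{1-d})^{\frac12}m^2 .
\end{align*}
The H\"older continuity of $g'$ and \eqref{double} give
\[
|\mathcal N(F_L,G)-\mathcal N(F_L',G')|\lesssim(|F_L|+|G|+|G'|)^\al|G-G'|+|G'|^\kappa|F_L-F_L'|^{p-\kappa}.
\]
Thus, by \eqref{FG}, \eqref{mixed}, \eqref{jensen} and \eqref{mint}, replacing $(F_L,G)$ by $(F_L',G')$ costs
\[
\lax\la^{\frac34}\Big(L^{1-\frac p2+\frac{h_1+1-d}4}+L^{1-\frac\kappa2}\big(L^{-\frac12+\frac{h_1+1-d}4}\big)^{p-\kappa}\Big).
\]
The two powers of $L$ are negative because $h_1<d-3$ and $h_1<d+1-4\beta$, respectively.

\medskip\noindent\textbf{Step 4: The expectation.}
By independence, \eqref{jensen} and $\E G'=0$,
\[
N^2|\E\jb{\mathcal N(F_L',G'),\phi_{H_1}}_D|\lesssim\la^{\frac12}N\|\mathcal R(t)\|_{L^2(D)},
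\]
where
\[
\mathcal R(t,x)=\sup_{a\in\C}\big|\E g(a+F_L(t+\tau,x))-\E g(a+F_L(t,x))\big| .
\]
It remains to bound $N\int\|\mathcal R(t)\|_{L^2(D)}dt$ by a negative power of $L$.

Let $g_\eta$ be the convolution of $g$ with a radial mollifier at scale $\eta>0$. Since $g'$ is $\al$-H\"older,
\[
|g-g_\eta|\lesssim\eta^p,\qquad|g_\eta''|\lesssim\eta^{p-2},\qquad|g_\eta'''|\lesssim\eta^{p-3}.
\]
Let $t'\in[t,t+\tau]$, and evaluate the $F^j$ at $(t',x)$. In the $j$th term below, expand $g_\eta'$ to first order about $a+F_L-F^j$, which is independent of $(F^j,\dd_tF^j)$. Then replace $\E g_\eta''(a+F_L-F^j)$ by $\E g_\eta''(a+F_L)$. By \eqref{moments},
\begin{align*}
\dd_t\E g_\eta(a+F_L)&=\sum_j\E\big[g_\eta'(a+F_L)\dd_tF^j\big]\\
&=\E[g_\eta''(a+F_L)]\cdot\sum_j\E[F^j\otimes\dd_tF^j]+O\Big(L^{C\ep}\eta^{p-3}L^2\sum_j\sigma_j^3\Big).
\end{align*}
In complex coordinates, $g_\eta''$ is a combination of $\dd_a\dd_{\bar a}g_\eta$, $\dd_a^2g_\eta$ and $\dd_{\bar a}^2g_\eta$. These are paired with
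\[
2\operatorname{Re}\sum_j\E\big[\overline{F^j}\dd_tF^j\big],\qquad\Gamma:=\sum_j\E[F^j\dd_tF^j],\qquad\text{and}\qquad\bar\Gamma .
\]
In the first expression the leading term $-i|j|^2|F^j|^2$ is purely imaginary, so by \eqref{moments} this expression is $\lax L\sigma^2$. Integrating in $t'$ and optimising in $\eta$ at each point, we obtain
\begin{equation}\label{R}
\mathcal R\lax(\tau L\sigma^2)^{\frac p2}+\Big(\int_t^{t+\tau}|\Gamma|\,dt'\Big)^{\frac p2}+\Big(\tau L^2\sum_j\sigma_j^3\Big)^{\frac p3}.
\end{equation}

We have $\|\sigma^p\|_{L^2(D)}\lesssim\rho^{-2}m^p$. By \eqref{mint}, the first term of \eqref{R} contributes $\lax N^{1-p}=N^{-\al}\le L^{-\al/4}$.

For the second term, $\tilde\chi^2\E[F^j\dd_tF^j]$ has Fourier support within $O(1)$ of $2j$. Almost orthogonality and \eqref{sq1} give $\|\Gamma\|_{L^2(D)}\lax L^{2-\frac{d-1}2}m^2$. We pass from $L^2(D)$ to $L^p(D)$ by H\"older's inequality, and find that this term contributes
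\[
\lax N^{-\al}\rho^{1+\frac{d(2-p)}4}L^{-\frac{p(d-3)}4}\le N^{-\al}L^{\frac d8-\frac{d-3}4}\le N^{-\al}.
\]
Here we used $\al d>4$, $\rho\le L^{1/2}$ and $d>6$.

For the third term, \eqref{sq1}, \eqref{sq2} and $\rho\le L^{1/2}$ give
\[
\sum_j\sigma_j^3\lax L^{-\frac{d-1}4}\big(\rho^{-\frac{d-1}2}m\big)^3\qquad\text{on }D .
\]
Since $\rho^{d/2}\rho^{-p(d-1)/2}\le\rho^{-1}$, this term contributes $\lax N^{1-\frac{2p}3}L^{-\frac{p(d-3)}{12}}$. If $p\ge\frac32$, this is at most a negative power of $L$. Otherwise $d\ge11$, and the same is true because $N\le L^2$ and
\[
2-\frac{4p}3<\frac23\le\frac{d-3}{12}.
\]
Steps 1--4 prove Proposition \ref{key}. \qed

\section{Optimality}\label{optimality}
\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\ell_1$ be a large power of $2$ and $\ell_{n+1}=2^{\ell_n}$. Take a non-zero $\psi\in C_c^\infty(\R^d)$ and set
\[
f=\sum_{n\ge1}n\,e^{i\ell_nx_1}\psi(x)\in\bigcap_{s<0}H^s .
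\]
Let $\mathcal L_n=\{L:\ell_n/64\le L\le64\ell_n\}$. For $L\ge L_0$, the quantities \eqref{cL} satisfy $c_L\lesssim n$ if $L\in\mathcal L_n$, and $c_L\lesssim L^{-10}$ if $L$ lies in no $\mathcal L_n$. For such $L$, the proof of $\E\gamma_L(\R)^2\lesssim c_L^2$ uses nothing about $f$ beyond the finiteness of $c_L$. Put $G_n=\sum_{L\in\mathcal L_n}F_L$. By the Chebyshev inequality and the Borel-Cantelli lemma, almost surely
\begin{equation}\label{upper}
\gamma_L(\R)+\|F_L(0)\|_2\le c_L\log L,\qquad\|G_n(0)\|_2\le n^2
\end{equation}
for all large $L$ and $n$.

We next bound $G_n$ from below on $I_n=[0,1/\ell_n]$. Almost orthogonality and $\inf\E X_\nu^2>0$ give $\E\|G_n(t)\|_2^2\sim n^2$. For $t\in I_n$, summing over the indices $\nu$ that occur in $G_n$,
\[
\E\||x|G_n(t)\|_2^2\lesssim\sum_\nu\big(\||x|f_\nu\|_2^2+t^2\|\na f_\nu\|_2^2\big)\lesssim n^2 .
\]
So for a large fixed $R$, the variables $Y_n=\ell_n\int_{I_n}\|G_n\|_{L^2(|x|\le R)}^2dt$ satisfy $\E Y_n\gtrsim n^2$ and $\E Y_n^2\lesssim n^4$. They are independent. By the Paley-Zygmund inequality, the second Borel-Cantelli lemma and H\"older's inequality, almost surely
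\begin{equation}\label{lower}
\ell_n\int_{I_n}\|G_n\|_{p+1}^{p+1}\,dt\gtrsim n^{p+1}\qquad\text{for infinitely many }n .
\end{equation}

Fix $\omega$ satisfying \eqref{upper} and \eqref{lower}, and suppose that $u=F+v$ is a solution with $v\in L^\infty([0,t_0];H^1)$. Constants may now depend on $\omega$ and $v$. Take $n$ large, write $\ell=\ell_n$, and let $F^-=\sum_{L<\ell/64}F_L$. By \eqref{upper}, $\|F^-\|_{H^1}\lesssim\log^2\ell$ and $\|F_{\le L}\|_2\lesssim\log^3L$. Telescoping over $L>64\ell$ and using \eqref{holder}, we find
\[
\|g(u)-g(v+F^-+G_n)\|_{L^2_{t,x}([0,t_0])}\lesssim\sum_{L>64\ell}c_LL^{-\frac12}\log^4L\lesssim\ell^{-9}.
\]
In particular $\dd_tv\in L^2_tH^{-1}_x$, and $\frac d{dt}\jb{iv,G_n}=\jb{g(u),G_n}$. Since $v(0)=0$,
\[
\Big|\int_{I_n}\jb{g(u),G_n}\,dt\Big|\le\|v\|_{L^\infty_tH^1_x}\|G_n(0)\|_{H^{-1}}\lesssim n^2\ell^{-1}.
\]
As $G_n$ has frequency $\sim\ell$, we also have
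\[
\int_{I_n}|\jb{g(v+F^-),G_n}|\,dt\lesssim\ell^{-1}\|\na g(v+F^-)\|_{L^\infty_tL^{r'}_x}\|G_n\|_{L^1_tL^r_x(I_n)}\lesssim\ell^{-2}\log^C\ell .
\]
Finally, $g$ is uniformly monotone: $\operatorname{Re}[(g(a+b)-g(a))\bar b]\gtrsim|b|^{p+1}$. Combining these estimates,
\[
\int_{I_n}\|G_n\|_{p+1}^{p+1}\,dt\lesssim\int_{I_n}\jb{g(v+F^-+G_n)-g(v+F^-),G_n}\,dt\lesssim n^2\ell^{-1}.
\]
Since $p+1>2$, this contradicts \eqref{lower}.
\end{proof}

\end{document}
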